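\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Blowup polynomials and delta-matroids\\ of distance-hereditary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
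Choudhury and Khare attached to every connected graph $G$ a multi-affine
real-stable polynomial $p_G$, whose support is a delta-matroid. For trees
they built a second, combinatorial delta-matroid, which in general differs
from the first. We place $p_G$ in a family $p_{G,q}$ of real-stable
polynomials and, for all but finitely many $q$, determine the support for
every distance-hereditary graph. On trees this support is the second
delta-matroid. That delta-matroid is therefore linear, and it extends to a
linear delta-matroid for every graph. Its combinatorial description remains
valid for all distance-hereditary graphs, and fails to define a delta-matroid
on any larger class closed under attaching pendant vertices. The main tool is
a rank formula which contains Royle's theorem on cographs. We also show that
the support of $p_G$ alone determines $G$ when $G$ is distance-hereditary,
but not in general.
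\end{abstract}

\noindent\textbf{Keywords:} $q$-distance matrix, blowup-polynomial,
real-stable polynomial, delta-matroid, distance-hereditary graph

\bigskip

The algebraic study of the distance matrix $D_G$ of a graph goes back to
Graham and Pollak~\cite{GP}, who found that all trees of a given order have
the same distance determinant. Choudhury and Khare~\cite{CK,CKfull} found
another family with tractable determinants: the blowups $G[\bn]$ of a fixed
graph, in which each vertex $v$ is replaced by $n_v$ non-adjacent copies. Up
to a power of $-2$, $\det D_{G[\bn]}$ is a multi-affine real-stable
polynomial $p_G(\bn)$, and its monomials form a delta-matroid.

Which monomials are these? The coefficients of $p_G$ are multiples of the
principal minors of $M_G=D_G+2\Id$, and the evident reason for such a minor
to vanish is a repeated row. For a tree $T$, the vertex sets with no repeated
row form a delta-matroid $\cM'(T)$ in their own right
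\cite[Theorem~3.4]{CK}. Two negative results accompany this theorem. First,
$\cM'(T)$ need not be the support of $p_T$, as the path $P_9$ shows. Second,
the two extensions $\cM'_1(G),\cM'_2(G)$ proposed for general graphs both
violate the exchange axiom on a graph with seven vertices. Accordingly,
$\cM'(T)$ is presented in~\cite{CKfull} as a combinatorial construction,
special to trees and not arising from a matrix, and its relation to
polynomial geometry and algebra is left open.

Here we strengthen these results, replacing distances by their
$q$-analogues. The resulting polynomial $p_{G,q}$ is still multi-affine and
real-stable, and $p_{G,1}=p_G$. Our main theorem says that for generic $q$
and distance-hereditary $G$, a repeated row is the \emph{only} reason for a
coefficient to vanish. Thus a single construction yields both delta-matroids
of~\cite{CK}. Moreover, the theorem on trees holds, with a linear
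representation, for all distance-hereditary graphs, and we show that this
class is optimal.

The $q$-distance matrix and the exponential distance matrix $(q^{d(u,v)})$
were studied for trees in~\cite{BLP,YY}. Hirai and Yabe~\cite{HY} computed
the principal minors of the latter for trees, and used their behaviour as
$q\to\infty$ to obtain stable polynomials and valuated matroids. Those minors
never vanish identically. Ours have a different diagonal, corresponding to
the eigenvalue that duplicated vertices produce~\cite{Butler}. The closest
precedent we know for our rank formula is Royle's theorem on
cographs~\cite{Royle}, which is a special case of it.

\section{The $q$-blowup-polynomial of a graph, and its support}

Unless stated otherwise, graphs are finite, simple and connected, with
vertex set $V$ of size $k\geq2$ and distance function $d$. We write $m(u,v)$
for the entries of $M_G$, so that
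\[
m(u,v)=d(u,v)\quad(u\neq v),\qquad m(v,v)=2 .
\]
For a matrix $A$, we denote by $A_I$ its principal submatrix on $I$, with
$\det A_\emptyset=1$. The all-ones matrix is $J$, and $\Delta_\bn$ is the
diagonal matrix with entries $n_v$.

\begin{defn}
For $q>0$ put $[j]_q=1+q+\dots+q^{j-1}$, with $[0]_q=0$. Let
\[
D_{G,q}=([d(u,v)]_q)_{u,v\in V},\qquad
M_{G,q}=([m(u,v)]_q)_{u,v\in V}=D_{G,q}+(1+q)\Id .
\]
The \emph{$q$-blowup-polynomial} of $G$ is
\[
p_{G,q}(\bn)=\det\big(\Delta_\bn M_{G,q}-(1+q)\Id\big).
\]
Its \emph{support} $\cM_q(G)$ consists of the sets $I\subseteq V$ for which
$\prod_{v\in I}n_v$ has nonzero coefficient. We call $q$ \emph{generic} for
$G$ if the only principal minors of $M_{G,q}$ that vanish at $q$ are those
that vanish identically.
\end{defn}

A \emph{delta-matroid}~\cite{Bouchet1} is a nonempty family $\cF$ of
``feasible'' subsets of $V$ with the following exchange property: whenever
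$A,B\in\cF$ and $x\in A\triangle B$, some $y\in A\triangle B$ (possibly
$y=x$) has $A\triangle\{x,y\}\in\cF$. All our families contain $\emptyset$
and the singletons, so they also cover $V$, as is required in~\cite{CK}. The
index sets of the nonsingular principal submatrices of a symmetric matrix
form a delta-matroid, called \emph{linear}~\cite{Bouchet2}. A real polynomial
is \emph{real-stable} if it has no zero with all coordinates in the open
upper half-plane. The support of a multi-affine real-stable polynomial is
also a delta-matroid~\cite{Branden}.

We compare $\cM_q(G)$ with three combinatorial families. The last two are
from \cite[Definition~3.5]{CK}.

\begin{defn}
Let $I\subseteq V$.
\begin{enumerate}
\item A vertex $w$ \emph{separates} $u$ and $v$ if $m(u,w)\neq m(v,w)$.
Distinct $u,v\in I$ are \emph{twins in $I$} if no $w\in I$ separates them,
i.e., if they index equal rows of $(M_G)_I$. Taking $w=u$ shows that twins
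are at distance $2$. Let $\cT(G)$ be the family of twin-free sets.
\item $I$ is \emph{infeasible of the first kind} if it lies in a connected
induced subgraph in which two distinct vertices of $I$ have equal open
neighbourhoods. It is \emph{infeasible of the second kind} if this subgraph
can be chosen isometric in $G$. The sets that are not infeasible of the first
(second) kind form the family $\cM'_1(G)$ (respectively $\cM'_2(G)$).
\end{enumerate}
\end{defn}

A set that is infeasible of the second kind contains twins, so
$\cT(G)\subseteq\cM'_2(G)$. For a tree $T$, each of the three families
excludes exactly the sets whose Steiner tree has two leaves with a common
neighbour. This common family is $\cM'(T)$.

A graph is \emph{distance-hereditary}~\cite{Howorka,BM} if all of its
connected induced subgraphs are isometric, or equivalently, if all induced
paths are geodesics. Examples include trees, block graphs, complete
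multipartite graphs and connected cographs. The class is closed under blowups
and under attaching pendant vertices. We write $\widehat G$ for the graph
obtained by attaching one pendant vertex $v'$ to each vertex $v$ of $G$. Here
is our main result.

\begin{theorem}\label{Tmain}
Let $G$ be a graph and $q>0$.
\begin{enumerate}
\item The polynomial $p_{G,q}$ is multi-affine and real-stable, and
\[
\det D_{G[\bn],q}=(-1-q)^{\sum_v(n_v-1)}\,p_{G,q}(\bn),
\qquad \bn\in\Z_{>0}^V .
\]
Its support is the linear delta-matroid of $M_{G,q}$. All but finitely many
$q$ are generic, including every transcendental $q$ and every $q\geq 2^kk!$.

\item Suppose $G$ is distance-hereditary and $q$ is generic. Then for every
$I\subseteq V$,
\begin{equation}\label{Erank}
\rank\,(M_{G,q})_I=\text{the number of distinct rows of }(M_G)_I ,
\end{equation}
and
\begin{equation}\label{Esupport}
\cM_q(G)=\cT(G)=\cM'_1(G)=\cM'_2(G).
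\end{equation}

\item If $G$ is not distance-hereditary, then none of $\cT(\widehat G)$,
$\cM'_1(\widehat G)$, $\cM'_2(\widehat G)$ is a delta-matroid.
\end{enumerate}
\end{theorem}

At $q=1$, part~(1) is the polynomiality and stability proved in
\cite[Theorems~1.2 and~2.1]{CK}. Those arguments need no essential change for
other $q$, and the determinant identity is also an instance of a general
matrix identity in~\cite{CKfull}. The new content lies in parts~(2) and~(3),
which are proved in Sections~\ref{Srank} and~\ref{Sdelta}.

\begin{proof}[Proof of Theorem~\ref{Tmain}(1)]
Let $W$ be the $0/1$ matrix recording which vertices of $G[\bn]$ are copies
of which vertices of $G$. Then $D_{G[\bn],q}=WM_{G,q}W^T-(1+q)\Id$ and
$W^TW=\Delta_\bn$, so Sylvester's determinant identity gives the displayed
formula. Expansion in principal minors gives
\[
p_{G,q}(\bn)=\sum_{I\subseteq V}(-1-q)^{k-|I|}\det (M_{G,q})_I
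\prod_{v\in I}n_v ,
\]
which shows multi-affinity and identifies the support. If all $n_v$ lie in
the open upper half-plane, then the symmetric matrix
$M_{G,q}-(1+q)\Delta_\bn^{-1}$ has positive definite imaginary part. It is
thus nonsingular, which proves stability.

Finally, $(q-1)^{|I|}\det(M_{G,q})_I=\det(q^{m(u,v)}-1)_{u,v\in I}$ is a
polynomial in $q$ with integer coefficients, whose absolute values sum to at
most $2^kk!$. If it is nonzero, its roots are algebraic, and by Cauchy's
bound they have modulus less than $2^kk!$.
\end{proof}

All generic $q$ give the same delta-matroid, which we denote by $\cM_*(G)$.
It answers the question in \cite[Section~3]{CK} of extending $\cM'(T)$ to a
delta-matroid for every graph.

\begin{cor}\label{Cmain}
For every graph $G$, the family $\cM_*(G)$ is a delta-matroid that is linear
over $\mathbb Q$, is the support of a real-stable polynomial, and contains
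the support of $p_G$. For every tree, $\cM_*(T)=\cM'(T)$. If $G$ is
distance-hereditary and $q$ is generic, then $\deg p_{G,q}$ is the number of
distinct open neighbourhoods in $G$.
\end{cor}

\begin{proof}
For the first two assertions take $q=2^kk!$. For the last, the rank of a
symmetric matrix is the largest size of a nonsingular principal submatrix, so
$\deg p_{G,q}=\rank M_{G,q}$. Two rows of $M_G$ agree exactly when the two
vertices have the same neighbours, so~\eqref{Erank} applies.
\end{proof}

\begin{remark}
Genericity cannot be dropped from Theorem~\ref{Tmain}(2), since
$\det M_{P_9}=0$ \cite[Proposition~3.3]{CK}.
\end{remark}

\begin{remark}
Royle~\cite{Royle} proved that the rank of the adjacency matrix $A$ of a
cograph $H$ (a possibly disconnected graph with no induced $P_4$) is its
number of distinct nonzero rows. To recover this, add to $H$ an isolated
vertex $o$, and then a vertex adjacent to all others. The resulting graph $G$
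is distance-hereditary. For $I=V(H)\cup\{o\}$ we have
$(M_{G,q})_I=(1+q)J-q(A\oplus0)$, and the Schur complement of its $(o,o)$
entry is $-qA$. So~\eqref{Erank} is Royle's equality with $1$ added to each
side.
\end{remark}

\section{The rank formula for distance-hereditary graphs}\label{Srank}

We now treat $q$ as an indeterminate and work over $\K=\R(q)$. Limits and the
symbols $O(\cdot)$ and $\sim$ refer to $q\to+\infty$, and apply entrywise to
vectors and matrices. Put
\[
Q=(q^{m(u,v)})_{u,v\in V},\qquad\text{so that}\qquad (q-1)M_{G,q}=Q-J .
\]
To pass from $Q$ to $Q-J$ we need an estimate on inverses, as well as their
existence.

\begin{theorem}\label{Tinverse}
If $G$ is distance-hereditary and $I\subseteq V$ is nonempty and twin-free,
then $Q_I$ is invertible over $\K$, and $Q_I^{-1}=O(q^{-2})$.
\end{theorem}

We will diagonalize $Q_I$ by congruence along a decomposition tree of $G$.
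Jacobs, Trevisan and Tura~\cite{JTT} use such an elimination for adjacency
matrices of cographs. In our setting the pivots are sums of terms that can
have opposite signs, and the main task is to rule out cancellation.

Fix $G$ and $I$ as in the theorem, and a vertex $r\in I$. By a theorem of
Oum~\cite{Oum}, $G$ has rank-width at most $1$. That is, there is a tree with
leaf set $V$ and all other nodes of degree $3$, such that each edge splits
$V$ into two parts whose bipartite adjacency matrix has rank at most $1$ over
$\mathbb F_2$. For each edge, call the part not containing $r$ a
\emph{cluster}. Thus $V\setminus\{r\}$ is a cluster, and each cluster is a
singleton or the disjoint union of two clusters, its children.

For a cluster $B$, let $F(B)\neq\emptyset$ be the set of vertices of $B$ with
a neighbour outside $B$. By the rank condition, all vertices of $F(B)$ have
the same neighbours outside $B$. Define $h_B(x)=d(x,F(B))$ for $x\in V$.

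\begin{lemma}\label{Lsplit}
For every cluster $B$,
\begin{equation}\label{Eout}
d(x,w)=h_B(x)+h_B(w)\qquad(x\in B,\ w\notin B).
\end{equation}
If $B$ is not a singleton, its children can be labelled $B_1,B_2$ so that for
some $\epsilon\in\{0,1,2\}$,
\begin{equation}\label{Ecross}
d(x_1,x_2)=h_B(x_1)+h_B(x_2)+\epsilon\qquad(x_1\in B_1,\ x_2\in B_2).
\end{equation}
Here $h_B=h_{B_1}$ on $B_1$. On $B_2$, we have $h_B=h_{B_2}$ if
$\epsilon>0$, and $h_B=h_{B_2}+1$ if $\epsilon=0$.
\end{lemma}

\begin{proof}
Every path from $x$ to $w$ meets $F(B)$, which gives ``$\geq$''
in~\eqref{Eout}. A shortest path from $F(B)$ to $w$ has its second vertex
outside $B$, and that vertex is adjacent to all of $F(B)$. Hence
$d(f,w)=h_B(w)$ for every $f\in F(B)$, which gives ``$\leq$''.

Write $F_i=F(B_i)$, $h_i=h_{B_i}$ and $\delta=d(F_1,F_2)$. By~\eqref{Eout}
for the children, $h_1=h_2+\delta$ on $B_2$, $h_2=h_1+\delta$ on $B_1$, and
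$d(x_1,x_2)=h_1(x_1)+h_2(x_2)+\delta$. The set $F(B)\cap B_i$ is either $F_i$
or empty, because the vertices of $F_i$ have the same neighbours outside
$B_i$. Label the children so that $F_1\subseteq F(B)$.

If $F(B)=F_1\cup F_2$, then $h_B=\min(h_1,h_2)$ equals $h_i$ on $B_i$. The
vertices of $F(B)$ have a common neighbour, so $\delta\in\{1,2\}$, and we
take $\epsilon=\delta$. If $F(B)=F_1$, then $h_B=h_1$. The neighbours of
$F_2$ outside $B_2$ then lie in $B_1$, hence in $F_1$. So $\delta=1$, and we
take $\epsilon=0$.
\end{proof}

We next set up the induction hypothesis. Write $\langle x,y\rangle=x^TQy$,
and let $e_v$ be the standard basis of $\K^V$. Call a vector $z$
\emph{admissible} if
\[
\langle z,z\rangle\neq0\qquad\text{and}\qquad
zz^T/\langle z,z\rangle=O(q^{-2}).
\]
In particular, a vector with $\langle z,z\rangle\neq0$ is admissible if
\begin{equation}\label{Eadm}
z=O(1),\ \ \langle z,z\rangle^{-1}=O(q^{-2}),\qquad\text{or}\qquad
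z=O(q^{-1}),\ \ \langle z,z\rangle^{-1}=O(1).
\end{equation}

\begin{defn}\label{Dtype}
Let $\emptyset\neq X\subseteq I$, let $h:X\to\Z$, and let
$\tau\in\{0,1,2\}$. A \emph{$\tau$-apex} of $(X,h)$ is a vertex $v\in X$ with
\[
m(v,w)=h(v)+h(w)+\tau\qquad\text{for all }w\in X,\text{ including }w=v .
\]
Define $\varphi(x)=\sum_{v\in X}q^{h(v)}x_v$ on $\K^X$. We say that $(X,h)$
\emph{has type $\tau$} if $\K^X$ has an orthogonal basis consisting of
admissible vectors in $\ker\varphi$ and one further vector $y$, with
$\varphi(y)=1$, such that for $s=\langle y,y\rangle$:
\begin{enumerate}
\item[(a)] $y=O(1)$, and $y=O(q^{-1})$ if $\tau<2$;
\item[(b)] $s/q^\tau$ has a finite limit $c\leq1$, and $c>0$ if $\tau>0$;
\item[(c)] if $c=1$, then $(X,h)$ has a $\tau$-apex.
\end{enumerate}
\end{defn}

A $\tau$-apex satisfies $h(v)=1-\tau/2$. So there are no $1$-apexes, and
$c<1$ in type~$1$. Moreover,
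\begin{equation}\label{Eunique}
(B\cap I,h_B)\text{ has at most one $\tau$-apex, for each cluster $B$ and
each $\tau$.}
\end{equation}
Indeed, two $\tau$-apexes have the same value of $h_B$. No vertex of
$B\cap I$ separates them, and by~\eqref{Eout} no vertex outside $B$ does, so
they would be twins in $I$.

\begin{lemma}\label{Ltype}
For every cluster $B$ meeting $I$, the pair $(B\cap I,h_B)$ has type $0$, $1$
or $2$.
\end{lemma}

\begin{proof}
We use induction on $|B|$. If $B=\{v\}$, take $y=e_v$. Then $s=q^2$ and $v$
is a $2$-apex, so we have type~$2$. Otherwise let $B_1,B_2,\epsilon$ be as in
Lemma~\ref{Lsplit}, and put $h=h_B$, $X=B\cap I$ and $X_i=B_i\cap I$.

First observe that if a pair $(Y,g)$ has any type, then $(Y,g+1)$ has
type~$0$. To see this, replace $y$ by $y/q$, and so $s$ by $s/q^2$. The new
limit is the old $c$ if the old type was $2$, and is $0$ otherwise. Also, a
$2$-apex for $g$ is a $0$-apex for $g+1$.

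By this observation and induction, each nonempty $(X_i,h)$ has a type
$\tau_i$, with data $y_i,s_i,c_i$, and we may assume that
\begin{equation}\label{Eshift}
\tau_2=0\quad\text{if }\epsilon=0 .
\end{equation}
If one $X_i$ is empty we are done, so suppose neither is. By~\eqref{Ecross},
\begin{equation}\label{Epersist}
\text{an $\epsilon$-apex of $(X_i,h)$ is an $\epsilon$-apex of $(X,h)$.}
\end{equation}
Also by~\eqref{Ecross}, we have
$\langle x_1,x_2\rangle=q^\epsilon\varphi(x_1)\varphi(x_2)$ for
$x_i\in\K^{X_i}$. Hence the admissible vectors already chosen for $X_1$ and
$X_2$ are orthogonal to one another and to $y_1,y_2$. It remains to treat the
plane spanned by $y_1,y_2$. Put
\[
a_i=s_i-q^\epsilon,\qquad z=y_1-y_2,\qquad\text{so that}\qquad
\varphi(z)=0,\quad\langle z,z\rangle=a_1+a_2 .
\]
Once we know that $a_1+a_2\neq0$, we can set
\[
y=y_2+\frac{a_2}{a_1+a_2}\,z .
\]
Since $\langle y_2,z\rangle=-a_2$, this vector is orthogonal to $z$, has
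$\varphi(y)=1$, and satisfies
\begin{equation}\label{Es}
s=\langle y,y\rangle=s_2-\frac{a_2^2}{a_1+a_2}
=q^\epsilon+\frac{a_1a_2}{a_1+a_2}.
\end{equation}
In each of three cases we check that $a_1+a_2\neq0$, that $z$ is admissible,
and that (a)--(c) hold.

\smallskip
\emph{Case 1: $\tau_1,\tau_2\leq\epsilon$.} Let
$\gamma_i=\lim s_i/q^\epsilon$. This is $c_i$ if $\tau_i=\epsilon$, and $0$
otherwise. If $\gamma_i=1$, then by (c) and~\eqref{Epersist}, $X_i$ contains
an $\epsilon$-apex of $(X,h)$. So by~\eqref{Eunique}, $\gamma_1$ and
$\gamma_2$ are not both $1$, and
\[
(a_1+a_2)/q^\epsilon\to\gamma_1+\gamma_2-2<0 .
\]
Thus $y$ and $z$ are combinations of $y_1,y_2$ with bounded coefficients.
They are $O(1)$, and $O(q^{-1})$ if $\epsilon<2$, so $z$ is admissible
by~\eqref{Eadm}. By~\eqref{Es},
\[
s/q^\epsilon\to c=1-\frac{(1-\gamma_1)(1-\gamma_2)}
{(1-\gamma_1)+(1-\gamma_2)}\leq1 .
\]
Equality forces some $\gamma_i=1$, which supplies an $\epsilon$-apex. If
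$\epsilon>0$ then $\gamma_1,\gamma_2\in[0,1]$, so $c\geq1/2$. Hence $(X,h)$
has type $\epsilon$.

\smallskip
\emph{Case 2: exactly one $\tau_i$ exceeds $\epsilon$.} The construction is
symmetric in the two indices up to the sign of $z$, so assume
$\tau_1>\epsilon\geq\tau_2$. Then $a_2=O(q^\epsilon)$ and
$a_1+a_2\sim c_1q^{\tau_1}$, with $c_1>0$. We have $z=O(1)$, and
$z=O(q^{-1})$ if $\tau_1=1$, so $z$ is admissible. Both $y_2$ and
$a_2/(a_1+a_2)$ are $O(q^{-1})$, hence so is $y$. Now use the first
expression for $s$ in~\eqref{Es}.
\begin{itemize}
\item If $\epsilon=0$, then $\tau_2=0$ and $s\to c_2$.
By~\eqref{Epersist}, $(X,h)$ has type~$0$.
\item If $\epsilon=1$ and $\tau_2=1$, then $s=s_2+O(1)$. So
$s/q\to c_2\in(0,1)$, and $(X,h)$ has type~$1$.
\item If $\epsilon=1$ and $\tau_2=0$, then $a_2\sim-q$. So
$s\to c_2-1/c_1\leq0$, and $(X,h)$ has type~$0$.
\end{itemize}

\emph{Case 3: $\tau_1,\tau_2>\epsilon$.} By~\eqref{Eshift}, this forces
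$\epsilon=1$ and $\tau_1=\tau_2=2$. Then $a_i\sim c_iq^2$ with
$c_i\in(0,1]$. So $a_1+a_2\sim(c_1+c_2)q^2$, the vectors $y,z$ are $O(1)$,
and $z$ is admissible. Finally $s/q^2\to c_1c_2/(c_1+c_2)\in(0,1)$, so
$(X,h)$ has type~$2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tinverse}]
It suffices to find an orthogonal basis of $\K^I$ consisting of admissible
vectors, since then $Q_I^{-1}=\sum_z zz^T/\langle z,z\rangle$. The vector
$e_r$ is admissible, which settles the case $I=\{r\}$.

Otherwise apply Lemma~\ref{Ltype} to $B=V\setminus\{r\}$, obtaining a basis
of $\K^{I\setminus\{r\}}$ with data $\tau,y,s,c$. By~\eqref{Eout},
$m(r,w)=1+h_B(w)$ for $w\in B$. So $\langle e_r,x\rangle=q\varphi(x)$ on
$\K^{I\setminus\{r\}}$. Replacing $y$ by the two vectors $e_r$ and
$z=y-q^{-1}e_r$ therefore gives an orthogonal basis of $\K^I$, with
\[
\langle z,z\rangle=s-1 .
\]
If $\tau>0$, then $s-1\sim cq^\tau$, and $z$ is admissible by (a)
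and~\eqref{Eadm}. If $\tau=0$, then $z=O(q^{-1})$ and $s-1\to c-1$, so $z$ is
admissible unless $c=1$. But $c=1$ would give a $0$-apex $v$, with
$h_B(v)=1$. Then $m(v,w)=1+h_B(w)=m(r,w)$ for all $w\in I\setminus\{r\}$, and
$m(v,r)=2=m(r,r)$. So $v$ and $r$ would be twins in $I$, which is excluded.
\end{proof}

\begin{proof}[Proof of~\eqref{Erank}]
If $I$ is nonempty and twin-free, then by Theorem~\ref{Tinverse},
\[
(q-1)^{|I|}\det(M_{G,q})_I=\det Q_I\cdot\big(1-\one^TQ_I^{-1}\one\big)
=\det Q_I\cdot\big(1+O(q^{-2})\big)
\]
is a nonzero polynomial. So $(M_{G,q})_I$ is nonsingular for generic $q$. For
arbitrary $I$, choose $I_0\subseteq I$ indexing each distinct row of
$(M_G)_I$ once. By symmetry, the omitted columns repeat retained ones, so
$I_0$ is twin-free. Thus $(M_{G,q})_I$ has a nonsingular submatrix of size
$|I_0|$, and only $|I_0|$ distinct rows.
\end{proof}

For trees, a separate argument gives a representation whose base does not
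depend on the size of the tree.

\begin{proposition}
For every tree $T$, $\cM'(T)$ is the linear delta-matroid of the integer
matrix $N=(2^{m(u,v)})_{u,v\in V}$.
\end{proposition}

\begin{proof}
Twins give equal rows, and the case $|I|\leq1$ is clear. So let $I$ be
twin-free with $|I|\geq2$, and suppose $N_Ix=0$. Work in the Steiner tree $S$
of $I$, whose leaves all lie in $I$. Extend $x$ by zero, and put
$f(v)=\sum_w2^{d(v,w)}x_w$, so that $f=-3x$ on $I$. The formula for the
inverse of the exponential distance matrix of a tree~\cite{BLP}, which is
easily checked directly, gives
$(4\deg v-3)f(v)-2\sum_{w\sim v}f(w)=-3x_v$. Hence
\begin{equation}\label{Etree}
\big(4(\deg v-1)+\one_{v\notin I}\big)f(v)=2\sum_{w\sim v}f(w),\qquad v\in S.
\end{equation}
Taking $v$ to be a leaf shows that $f$ vanishes at the neighbour of each
leaf. Suppose $|f|$ has a positive maximum $\mu$ over the non-leaves,
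attained at $v$. Then $v$ has no leaf as a neighbour. As
$4(\deg v-1)\geq2\deg v$, equation~\eqref{Etree} forces $|f|=\mu$ at all
neighbours of $v$. By connectedness $S$ would have no leaves, which is
absurd. So $f$ vanishes at all non-leaves. Since no two leaves share a
neighbour, \eqref{Etree} at the neighbour of a leaf shows that $f$ vanishes
at that leaf too. Thus $x=0$.
\end{proof}

\section{The tree-blowup delta-matroid beyond trees}\label{Sdelta}

We return to real $q>0$, and finish the proof of Theorem~\ref{Tmain}(2) by
comparing the three combinatorial families.

\begin{proof}[Proof of~\eqref{Esupport}]
By~\eqref{Erank}, $\cM_q(G)=\cT(G)$. Since $G$ is distance-hereditary,
$\cM'_1(G)=\cM'_2(G)\supseteq\cT(G)$. It remains to show that a set $I$ with
twins $u,v$ is infeasible of the first kind. Let $K\supseteq I$ be the set of
all vertices that do not separate $u$ and $v$. These two have the same
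neighbours in $K$, so it suffices to show that $K$ induces a connected
subgraph.

Fix a common neighbour $b$ of $u$ and $v$; it lies in $K$. Let
$w\in K\setminus\{u,v\}$ and $j=d(w,u)=d(w,v)$. We claim that there is a
geodesic $w=w_0,\dots,w_j=u$ with $w_{j-1}$ adjacent to $v$. If $d(w,b)=j-1$,
take one through $b$. Otherwise take any geodesic. The set
$\{w_0,\dots,w_j,b,v\}$ induces a connected subgraph, so it contains a
geodesic from $w$ to $v$. The penultimate vertex of this geodesic is at
distance $j-1$ from $w$, and can only be $w_{j-1}$. This proves the claim.
It follows that $d(w_i,v)=j-i=d(w_i,u)$ for $i<j$, so $w$ is joined to $u$
within $K$.
\end{proof}

Outside the distance-hereditary class, two observations govern the exchange
axiom. Call a set $C$ \emph{doubly infeasible} for a family $\cF$ if neither
$C$ nor any $C\setminus\{y\}$ belongs to $\cF$.

\begin{lemma}\label{Lobs}
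Let $C\subseteq V$ and $x\in V$.
\begin{enumerate}
\item If $C$ is doubly infeasible for $\cF$, and both $\emptyset$ and
$C\cup\{x\}$ lie in $\cF$, then $\cF$ is not a delta-matroid.
\item If $C$ has at least one twin pair, and $x$ separates every twin pair of
$C$, then $x\notin C$ and $C\cup\{x\}$ is twin-free.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), exchange fails for $A=C\cup\{x\}$, $B=\emptyset$ and $x$. In (2), let
$u,v$ be twins in $C$. No vertex of $C$ separates them, so $x\notin C$. A
twin pair of $C\cup\{x\}$ would have to be $\{x,w\}$ with $w\in C$. But then
$w$, like $x$, would separate $u$ and $v$.
\end{proof}

For $\cT(G)$, these observations give an exact criterion that is valid for
all graphs.

\begin{proposition}\label{Psix}
The family $\cT(G)$ is a delta-matroid if and only if deleting one vertex
from a twin-free set of at most six vertices never leaves two different twin
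pairs.
\end{proposition}

\begin{proof}
Equality of rows is transitive, so a set with two different twin pairs is
doubly infeasible. Necessity thus follows from Lemma~\ref{Lobs}(1).

For sufficiency, let $A,B\in\cT(G)$, $x\in A\triangle B$ and
$C=A\triangle\{x\}$. If $C$ is twin-free, take $y=x$. Otherwise let $u,v$ be
twins in $C$. We claim that this is the only twin pair. If $x\notin A$, every
twin pair of $C$ contains $x$, and two such pairs would produce twins in $A$.
If $x\in A$, then $x$ separates every twin pair of $C$. Supposing there is
more than one, we choose $C'\subseteq C$ as follows.
\begin{itemize}
\item If $C$ has three mutual twins, let $C'$ consist of them.
\item Otherwise $C$ has a twin pair $\{u',v'\}$ disjoint from $\{u,v\}$, and
the four distances between the two pairs are equal. If their value is not
$2$, let $C'=\{u,v,u',v'\}$.
\item If their value is $2$, add to these four a vertex $w\in C$ separating
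$u$ and $u'$. None of the four separates $u$ and $u'$, so $w$ has no twin
in~$C'$.
\end{itemize}
In each case $|C'|\leq5$, and $C'$ has at least two twin pairs, all of which
are twin pairs of $C$. By Lemma~\ref{Lobs}(2), $C'\cup\{x\}$ is twin-free.
This contradicts the hypothesis, and proves the claim.

If one of $u,v$ is not in $B$, call it $y$. The columns $u$ and $v$ of
$(M_G)_C$ agree, so deleting $y$ creates no new twins, and $C\setminus\{y\}$
is twin-free. If $u,v\in B$, then some $y\in B$ separates them, and
$C\cup\{y\}$ is twin-free by Lemma~\ref{Lobs}(2). Either way,
$y\in C\triangle B=(A\triangle B)\setminus\{x\}$ and
$A\triangle\{x,y\}\in\cT(G)$.
\end{proof}

\subsection{A characterization of distance-hereditary graphs}

The five-cycle passes the test in Proposition~\ref{Psix} although it is not
distance-hereditary. We now show that no such example survives the addition
of pendant vertices.

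\begin{proof}[Proof of Theorem~\ref{Tmain}(3)]
Given an induced path $P=x_1\cdots x_l$ in $G$ with $l\geq3$, define
\[
C(P)=\{x_1,\,x_2',\,x_{l-1}',\,x_l\}\subseteq V(\widehat G).
\]
The set $P\cup C(P)$ induces a tree whose leaves are the elements of $C(P)$.
If $l=3$, there are three leaves, with a common neighbour. If $l\geq4$, the
leaves form two disjoint pairs, each with a common neighbour. So $C(P)$ is
doubly infeasible for $\cM'_1(\widehat G)$. If $P$ is a geodesic, the tree is
isometric, and $C(P)$ is also doubly infeasible for $\cM'_2(\widehat G)$ and
$\cT(\widehat G)$. By Lemma~\ref{Lobs}(1), it remains to find suitable $P$
and $x_0$ with $C(P)\cup\{x_0\}$ feasible.

For $\cT$ and $\cM'_2$, let $x_0x_1\cdots x_l$ be an induced path in $G$ that
is not a geodesic, with $l$ minimal. Then $l\geq3$, and all proper subpaths
are geodesics, including $P=x_1\cdots x_l$. If $l=3$, the distances from
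$x_0$ to $x_1,x_3,x_2'$ are $1,2,3$. If $l\geq4$, the only twin pairs of
$C(P)$ are $\{x_1,x_2'\}$ and $\{x_l,x_{l-1}'\}$, since the other distances
equal $l-1\geq3$. Moreover,
\[
d(x_0,x_1)=1<3=d(x_0,x_2'),\qquad d(x_0,x_l)<l=d(x_0,x_{l-1}').
\]
In both cases Lemma~\ref{Lobs}(2) gives
$C(P)\cup\{x_0\}\in\cT(\widehat G)\subseteq\cM'_2(\widehat G)$.

For $\cM'_1$ we use a theorem of Bandelt and Mulder~\cite{BM}: a graph that
is not distance-hereditary contains an induced house, gem, domino, or cycle
of length at least $5$. Each of these is a cycle $x_0x_1\cdots x_l$ with
$l\geq4$, all of whose chords (if any) contain $x_0$. So $P=x_1\cdots x_l$ is
an induced path. The only edges within $A=C(P)\cup\{x_0\}$ are $x_0x_1$ and
$x_0x_l$. Hence the only pairs in $A$ that could have equal neighbourhoods in
an induced subgraph containing $A$ are $\{x_1,x_l\}$ and
$\{x_2',x_{l-1}'\}$. If that subgraph is connected, it contains $x_2$, which
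is adjacent to exactly one vertex of each pair. Thus
$A\in\cM'_1(\widehat G)$.
\end{proof}

Choudhury and Khare characterize complete multipartite graphs through the
stability of the homogenized blowup-polynomial \cite[Theorem~2.3]{CK}.
Theorem~\ref{Tmain} gives a characterization of distance-hereditary graphs in
a similar spirit.

\begin{cor}
Let $\cF$ be any one of $\cT,\cM'_1,\cM'_2$. The following are equivalent for
a graph $G$.
\begin{enumerate}
\item $G$ is distance-hereditary.
\item $\cF(\widehat G)$ is the support of $p_{\widehat G,q}$ for some $q>0$.
\item $\cF(\widehat G)$ is the support of a multi-affine real-stable
polynomial.
\item $\cF(\widehat G)$ is a linear delta-matroid.
\item $\cF(\widehat G)$ is a delta-matroid.
\end{enumerate}
In particular, the distance-hereditary graphs form the unique largest class
that is closed under attaching pendant vertices and on which $\cF$ is always
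a delta-matroid.
\end{cor}

\begin{proof}
If $G$ is distance-hereditary then so is $\widehat G$, so (1) implies (2) by
Theorem~\ref{Tmain}(2). By Theorem~\ref{Tmain}(1), (2) implies (3) and (4).
Each of these implies (5), by~\cite{Branden} and~\cite{Bouchet2}
respectively. Finally, (5) implies (1) by Theorem~\ref{Tmain}(3).
\end{proof}

\section{Recovering a graph from its delta-matroid}

The coefficients of $p_G$ determine $G$ and its automorphisms
\cite[Proposition~1.7]{CK}. Our last theorem shows that for
distance-hereditary graphs it is enough to know which coefficients vanish. No
genericity is needed here, so the result applies to $p_G$ itself.

\begin{theorem}\label{Trecover}
Let $q>0$, and let $G,H$ be graphs on $V$ with $G$ distance-hereditary. If
$\cM_q(G)$ and $\cM_q(H)$ contain the same sets of size at most $3$, then
$G=H$. In particular, the permutations of $V$ preserving $\cM_q(G)$ are
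exactly the automorphisms of $G$.
\end{theorem}

\begin{proof}
The principal minor of $M_{G,q}$ on $\{u,v\}$ vanishes if and only if
$d(u,v)=2$. In that case, the minor on $\{u,v,w\}$ equals
$-(1+q)([d(u,w)]_q-[d(v,w)]_q)^2$. The same holds for $H$. Hence:
\begin{quote}
$(*)$ $G$ and $H$ have the same pairs at distance $2$, and each such pair has
the same equidistant vertices in both graphs.
\end{quote}
We show by induction on $k$ that $(*)$ implies $G=H$, the case $k=2$ being
trivial. By \cite[Theorem~1]{BM}, $G$ has distinct vertices $u,v$ such that
either they have the same neighbours outside $\{u,v\}$, or $v$ is pendant at
$u$. In both cases $G-v$ is isometric in $G$ and is distance-hereditary. So
induction gives $G-v=H-v$ as soon as $H-v$ is known to be isometric in $H$.

Suppose first that $u,v$ have the same neighbours outside $\{u,v\}$ in $G$.
If they are non-adjacent, they are at distance $2$ and all other vertices are
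equidistant from them, so by $(*)$ this holds in $H$ too. If they are
adjacent, then $d_H(u,v)\neq2$. Suppose that $d_H(u,v)\geq3$, and let $u,a,w$
begin an $H$-geodesic to $v$. By $(*)$, $d_G(v,w)=d_G(u,w)=2$ and
$d_G(a,w)=d_G(a,u)=d_G(a,v)$. Applying $(*)$ to the pair $v,w$ gives
$d_H(a,v)=d_H(a,w)=1$, a contradiction. So $u,v$ are adjacent in $H$. They
have the same vertices at distance $2$, hence the same $H$-neighbours outside
$\{u,v\}$. In either case $H-v$ is isometric in $H$, and $v$ duplicates $u$
in the same way in both graphs. Thus $G=H$.

Now suppose that $v$ is pendant at $u$ in $G$. If $d_H(v,u)\geq3$, let $w$ be
at distance $2$ from $v$ on an $H$-geodesic to $u$. Then $u$ is equidistant
from $v,w$ in $G$ but not in $H$, contradicting $(*)$. So $u,v$ are adjacent
in $H$. Let $x\neq u$ be any other $H$-neighbour of $v$. If $d_H(x,u)=2$,
then $v$ is equidistant from $x,u$ in $H$, while in $G$ the two distances are
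$3$ and $1$. So every such $x$ is adjacent to $u$ in $H$. This makes $H-v$
isometric in $H$, whence $H-v=G-v$. But then such an $x$ would have
$d_G(x,v)=2$ and $d_H(x,v)=1$. So $v$ is pendant at $u$ in $H$, and $G=H$.

For the last assertion, take $H$ to be a relabelling of $G$.
\end{proof}

Theorem~\ref{Trecover} fails for general graphs, even if one is given the
whole support of $p_G$.

\begin{example}
Consider the $2$-$(6,3,2)$ design with blocks
\[
123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246 .
\]
Any two points lie in a common block and are both missed by some block. Any
two blocks share a point and both miss some point. Duplicate the point $1$
and the block $123$. Let $G$ be the resulting bipartite incidence graph on
$7+11$ vertices, and $H$ the bipartite non-incidence graph. They have $39$
and $38$ edges, so they are not isomorphic. We claim that $p_G$ and $p_H$
have the same support.

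In both graphs, vertices on the same side are at distance $2$, and vertices
on opposite sides are at distance $1$ or $3$. Therefore
\[
M_G=2J+R,\qquad M_H=2J-R,\qquad
R=\begin{pmatrix}0&S\\S^T&0\end{pmatrix},
\]
where $S$ has entries $\pm1$ and six distinct rows. For nonempty $I$, the
function $f(t)=\det(R_I+tJ)$ is affine, and the two minors on $I$ are $f(2)$
and $\pm f(-2)$. If $f(0)=0$, they vanish together.

If $f(0)\neq0$, then the block $S'$ of $S$ selected by $I$ is square and
invertible, of size $j\leq6$. Thus $f(t)=f(0)(1+2t\sigma)$, where
$\sigma=\one^T(S')^{-1}\one$. Write $\det(S'+J)=2^ja$ and $\det S'=2^{j-1}b$
with $a,b\in\Z$, so that $1+\sigma=2a/b$. By Hadamard's inequality,
$|b|\leq j^{j/2}/2^{j-1}<8$. If $f(2)$ or $f(-2)$ vanished, then $a/b$ would
be $3/8$ or $5/8$, which is impossible. So both minors are nonzero.
\end{example}

We end with two questions. Theorem~\ref{Tmain} describes the support of
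$p_{G,q}$ away from finitely many values of $q$, and $q=1$ can be one of
these. Which distance-hereditary graphs, or even which trees, have $q=1$
generic? Also, Proposition~\ref{Psix} decides when $\cT(G)$ is a
delta-matroid, but not when it is linear. Is there a combinatorial
description of all graphs with $\cT(G)=\cM_*(G)$?

\end{document}
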